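# Graded affine categorification via modular representations of $\mathfrak{gl}_n$ in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nandakumar and Zhao constructed graded categorical actions of finite type A on blocks of modular representations of $\mathfrak{sl}_n$, for $p>n$. We prove that for every prime $p$ and every nilpotent $p$-character, the whole affine $\widehat{\mathfrak{sl}}_p$-action by translation functors has a graded lift, including its natural transformations. We realize the lift by coherent sheaves, and identify its crystal as a tensor product of Kirillov–Reshetikhin crystals.

## 1. Introduction

### Setting

Let $k$ be algebraically closed of characteristic $p>0$. Put $V=k^n$, $\mathfrak g=\mathfrak{gl}(V)$, $I=\mathbb F_p$ and $N=n(n-1)/2$. For nilpotent $\chi\in\mathfrak g^*$, let $\mathcal C_\chi$ be the category of finite-dimensional modules over the reduced enveloping algebra $U_\chi(\mathfrak g)$.

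Let $\Lambda(n)=\{a\in\mathbb N^I:\sum a_i=n\}$. A tuple in $I^n$ or $\mathbb Z^n$ has *type* $a$ if $a_i$ of its entries are congruent to $i$, for every $i$. Then $\mathcal C_\chi=\bigoplus_a\mathcal C_{\chi,a}$, where block $a$ has the generalized central character of the weights $\mu$ with $(\mu_j-j+1)_j$ of type $a$.

Let $\alpha_i\in\mathbb Z^I$ have $-1$ in position $i$ and $+1$ in position $i+1$, and put $\langle h_i,a\rangle=a_{i+1}-a_i$. The components of $V\otimes-$ and $V^*\otimes-$ are biadjoint functors
$$E_i:\mathcal C_{\chi,a}\rightleftarrows\mathcal C_{\chi,a+\alpha_i}:F_i\qquad(i\in I).$$
If $p\nmid n$, restriction identifies these blocks with blocks for $\mathfrak{sl}_n$.

A *categorical action* is meant in Rouquier's sense [Ro]. It consists of adjoint functors $E_i,F_i$ and transformations $y\in\operatorname{End}(E_i)$, $\tau:E_jE_i\to E_iE_j$ satisfying the Khovanov–Lauda–Rouquier (KLR) relations, such that the induced maps lifting $[e_i,f_j]=\delta_{ij}h_i$ are invertible. We take $\widehat{\mathfrak{sl}}_p$ without its degree operator.

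### Previous results

* Nandakumar and Zhao [NZ] treat $p>n$, $\chi=0$, the blocks $(n-r,r,0,\dots,0)$, and the pair $E_0,F_0$. They construct an $\mathfrak{sl}_2$-action and a graded lift. Linear Koszul duality identifies the lift with the action of Cautis, Kamnitzer and Licata [CKL].
* Their sequel [NZ2] treats higher-rank actions of finite type A and nonzero nilpotent $\chi$. The gradings in both papers rest on the localization results of [Ri, BM], proved for $p>n$.
* Brundan, Savage and Webster [BSW] obtain an *ungraded* affine action on restricted modules for every $p$. Their method applies equally to $\mathcal C_\chi$.
* Cautis and Koppensteiner [CK] study affine actions and exotic t-structures on the coherent side, over $\mathbb C$.
* Related work includes ungraded singular localization [BMR2], Hecke category actions on principal blocks [Ab, BR], and tilting bundles from Coulomb branches [W].

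### New results

All three theorems hold for **every prime $p$, every $n$, and every nilpotent $\chi$**.

Let $X=\sum e_{rs}\otimes e_{sr}$ act on $V\otimes M$, and let $T$ be the flip of the first two factors of $V\otimes V\otimes M$. Put $y=X^p-X$, and define $\tau$ from $X$ and $T$ by formula (3.2) below.

**Theorem 1 (graded lift).** The data $E_i,F_i,y,\tau$ form a categorical $\widehat{\mathfrak{sl}}_p$-action on $\mathcal C_\chi$. There is a finite-dimensional $\mathbb Z$-graded algebra $A_\chi=\prod_aA_{\chi,a}$ and an equivalence $\mathcal C_\chi\simeq A_\chi\text{-mod}$ under which:

* all $E_i$ and $F_i$ are given by graded bimodules;
* $y$ has degree $2$, and $\tau:E_jE_i\to E_iE_j$ has degree $-\langle h_i,\alpha_j\rangle$.

Thus $A_\chi\text{-gmod}$ carries a graded categorical $\widehat{\mathfrak{sl}}_p$-action, and forgetting the grading is a morphism of categorical actions.

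Let $\mathcal M=\operatorname{End}(V^{(1)})$, where $(1)$ denotes Frobenius twist. This is the spectrum of the $p$-centre, so $\chi$ is a point of it. For a composition $c$ of $n$, let $Y_c\to\mathcal M$ be the variety of pairs consisting of a matrix and an invariant flag with subquotients of dimensions $c$. Let $\mathbb G_m$ act by dilation of weight $2$, combined with conjugation by a cocharacter chosen so that $\chi$ is fixed.

**Theorem 2 (geometry).** There are equivalences
$$D^b(A_{\chi,a}\text{-gmod})\simeq D^b\mathrm{Coh}^{\mathbb G_m}\big(Y_a\times^L_{\mathcal M}\{\chi\}\big).$$
For $i\ne p-1$, they identify $E_i$ with $R\pi'_*L\pi^*$ and $F_i$ with $R\pi_*L\pi'^*$, up to grading shifts. Here $\pi,\pi'$ are the base changes of
$$Y_a\xleftarrow{\pi}Y_c\xrightarrow{\pi'}Y_{a+\alpha_i},\qquad c=(a_0,\dots,a_i-1,1,a_{i+1},\dots,a_{p-1}).$$

For a crystal element $b$, let $\ell_i^+(b)$ and $\ell_i^-(b)$ be the number of times $\tilde e_i$ and $\tilde f_i$ can be applied to $b$. Tensor products follow Kashiwara's rule:
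$$\tilde e_i(b_1\otimes b_2)=\begin{cases}\tilde e_ib_1\otimes b_2&\text{if }\ell_i^-(b_1)\ge\ell_i^+(b_2),\\ b_1\otimes\tilde e_ib_2&\text{otherwise.}\end{cases}\tag{1.1}$$
Let $B^l=\Lambda(l)$, with $\tilde e_ia=a+\alpha_i$ when $a_i>0$ and $\tilde e_ia=0$ otherwise. Up to the numbering of the nodes, this is the Kirillov–Reshetikhin crystal $B^{1,l}$ of $\mathrm{Sym}^l\mathbb C^p$.

**Theorem 3 (crystal).** If $\chi$ has Jordan blocks of sizes $\lambda_1,\dots,\lambda_m$, the crystal of simple objects of $\mathcal C_\chi$ is
$$B^{\lambda_1}\otimes\cdots\otimes B^{\lambda_m}.$$
For $\chi$ in standard Levi form, the simple module of highest weight $\mu$ corresponds to $a^1\otimes\cdots\otimes a^m$. Here $a^r$ is the type of $(\mu_j-j+1)$, with $j$ running through the $r$-th Jordan block.

For $\chi=0$ and $a=(n-r,r,0,\dots,0)$, Theorem 2 gives the dg-schemes and functors of [NZ, §3.4], which are converted there into those of [CKL]. Theorems 1 and 2 remove the bound on $p$. Theorem 1 also includes the affine node, holds on abelian categories for every nilpotent $\chi$, and lifts the natural transformations coming from the Lie algebra. Theorem 3 computes the head and socle of $E_iL$ and $F_iL$ for every simple $L$. It is a counterpart of Kleshchev's branching rule and of the Losev–Webster tensor product rule [LW].

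We do not claim the existence of the ungraded action as new. We make no claim about Koszulity, which Riche [Ri] proves for large $p$.

The idea of translating from the Steinberg block and restricting to regular $p$-characters comes from [BMR, BR]. Building tilting bundles by applying functors to the structure sheaf follows [BM]. The main new tool is the functor $\mathbb V$ of §5, on which $X$ and $T$ can be computed exactly in every characteristic.

## 2. Central elements

Put $U=U(\mathfrak g)$. Its $p$-centre is $S=k[\xi_{rs}]$, where $\xi_{rs}=e_{rs}^p-\delta_{rs}e_{rs}$. For a basis $v_1,\dots,v_n$ of $V$, the formula
$$\Xi v_s^{(1)}=\sum_r\xi_{sr}v_r^{(1)}$$
defines a basis-independent endomorphism of $V^{(1)}\otimes S$. It identifies $\operatorname{Spec}S$ with $\mathcal M$.

Let $f(u)\in U[u]$ be the Capelli polynomial, the column determinant of $(\delta_{rs}(u+r-1)-e_{rs})$. Its coefficients are $GL_n$-invariant. On a module of highest weight $\mu$ it acts by $\prod_j(u-x_j)$, where $x_j=\mu_j-j+1$. Writing $f_M$ for its action on $M$, we have
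$$f_{V\otimes M}(u)(u-X)=f_M(u)(u-X-1),\tag{2.1}$$
$$\prod_{c\in I}f(u+c)=\det(u^p-u-\Xi).\tag{2.2}$$

The first identity is defined over $\mathbb Z$, so it can be checked on generic Verma modules in characteristic zero. There $X$ acts by $x_j$ on the summand of highest weight $\mu+\varepsilon_j$. The two sides of the second identity have the same Harish-Chandra projection, and that projection is injective on $U^{GL_n}$. Setting $u=X$ in (2.1) gives $f_M(X)=0$.

Let $O$ be the completed local ring of $S$ at $\chi$, and put $\hat U=O\otimes_SU$. Let $R_a$ be the universal $S$-algebra carrying a monic factorization
$$\det(u-\Xi)=\prod_{i\in I}\varphi_i(u),\qquad\deg\varphi_i=a_i.$$
It is free of rank $n!/\prod a_i!$ over $S$. Put $\hat R_a=O\otimes_SR_a$.

The additive power series $\theta(t)=-\sum_{m\ge0}t^{p^m}$ satisfies $\theta^p-\theta=t$. So the formal branches of $y=x^p-x$ over $y=0$ are $x=i+\theta(y)$, for $i\in I$. By (2.2), the centre of $\hat U$ receives a map from
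$$\hat Z=O\otimes_{k[y_1,\dots,y_n]^{S_n}}k[x_1,\dots,x_n]^{S_n}=\prod_{a\in\Lambda(n)}\hat R_a,\qquad y_j=x_j^p-x_j.$$
This ring is free of rank $p^n$ over $O$. On $\hat R_a$, the roots of $f$ are the elements $i+\theta(y)$ with $y$ a root of $\varphi_i$. We obtain the block decomposition $\hat U=\prod_a\hat U_a$.

Let $M$ lie in block $a$. By (2.1), on $E_iM$ we have $X=i+\theta(y)$ and $\varphi_i(y)=0$. The action of $\hat R_{a+\alpha_i}$ on $E_iM$ is given by the new factors
$$\varphi_i(u)/(u-y),\qquad\varphi_{i+1}(u)(u-y),\tag{2.3}$$
the others being unchanged. Power series in $y$ make sense because $O[y]/(\det(y-\Xi))$ is complete local, with $y$ in its maximal ideal.

After conjugation, $\chi$ vanishes on the upper triangular matrices. Let $Z(x)$, for $x\in I^n$, be the baby Verma module with $x_j=\mu_j-j+1$. It has dimension $p^N$. For a finite-dimensional $GL_n$-module $W$, the tensor identity filters $W\otimes Z(x)$ by the modules $Z(x+\nu)$, with $\nu$ running through the weights of $W$ with multiplicity.

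## 3. Cyclic vectors

For $0\ne v\in V$, put
$$\mathfrak m_v=\{z\in\mathfrak g:zv=0\},\qquad D_v=\det(v^{(1)},\Xi v^{(1)},\dots,\Xi^{n-1}v^{(1)})\in S.$$
The open sets $\Omega_v=\{D_v\ne0\}$ cover the regular locus $\mathcal M^{\rm reg}$, whose complement has codimension at least $3$. Let $B_v\subset U[D_v^{-1}]$ be the $S[D_v^{-1}]$-subalgebra generated by $\mathfrak m_v$. By the PBW theorem, $B_v$ is free of rank $p^{2N}$, and $U[D_v^{-1}]$ is free over $B_v$.

Parts (a) and (c) of the next lemma are a modular form of the classical Gelfand–Kirillov decomposition.

**Lemma 3.1.**

(a) $B_v$ is an Azumaya algebra over $S[D_v^{-1}]$.

(b) For every $U[D_v^{-1}]$-module $M$, the map
$$M[x]/(f(x))\to V\otimes M,\qquad x^jm\mapsto X^j(v\otimes m),$$
is an isomorphism of $\mathfrak m_v$-modules.

(c) $B_v$ and the coefficients of $f$ generate $U[D_v^{-1}]$.

*Proof.* We check (a) and (b) at each closed point of $\Omega_v$, with $p$-character $\psi$. Choose the basis with $v_n=v$ and $v_{s-1}^{(1)}=\Xi v_s^{(1)}$ at that point. Then $\psi(e_{sr})=\delta_{r,s-1}$ for $s\ge2$, and $\mathfrak m_v$ is spanned by the $e_{sr}$ with $r<n$.

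(a) The $e_{nr}$ with $r<n$ span an abelian ideal $J$ of $\mathfrak m_v$. Every simple $U_\psi(\mathfrak m_v)$-module has a $J$-eigenvector with eigenvalue $\psi|_J$. By the Clifford theorem for restricted Lie algebras [SF, Ch. 5, §7], such a module is induced from the stabilizer of $\psi|_J$.

That stabilizer has codimension $n-1$. It equals $\mathfrak m'\oplus J$, where $\mathfrak m'\subset\mathfrak{gl}_{n-1}$ is the annihilator of $v_{n-1}$, and $\psi|_{\mathfrak m'}$ has the same form as before. By induction, every simple module has dimension at least $p^N$. Since $\dim U_\psi(\mathfrak m_v)=p^{2N}$, this algebra is a matrix algebra.

(b) It suffices to treat $M=U[D_v^{-1}]$. Both sides are then free of the same rank over $S[D_v^{-1}]$, so it suffices to prove injectivity for $M=U_\psi(\mathfrak g)$.

Call a vector *Whittaker* if the strictly lower triangular algebra $\mathfrak n^-\subset\mathfrak m_v$ acts on it by $\psi$. Every nonzero $U_\psi(\mathfrak n^-)$-module contains a nonzero Whittaker vector. Suppose $z=\sum_{s\ge t}v_s\otimes m_s$ is Whittaker and $t\geq2$. For $r<t\le s$, we then have $e_{sr}m_s=\delta_{r,s-1}m_s$. Hence $Xz$ is a Whittaker vector of the form
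$$v_{t-1}\otimes m_t+\sum_{s\ge t}v_s\otimes m'_s.$$
So for Whittaker $w\in M$ and $j<n$, the vector $X^j(v\otimes w)$ has leading term $v_{n-j}\otimes w$. The kernel of our map therefore contains no nonzero Whittaker vector, and is zero.

(c) Take $v=v_n$, and write $X=X'+\iota c$ as matrices over $U$, where $\iota(m)=v_n\otimes m$ and $c(v_s\otimes m)=e_{sn}m$. The entries of $X'$ lie in $\mathfrak m_v$. We have
$$X^j-X'^j=\sum_{l<j}X'^l\,\iota c\,X^{j-1-l}.$$
Thus the square matrices $(X^j\iota)_{j<n}$ and $(X'^j\iota)_{j<n}$ differ by a unitriangular factor. By (b), the second is invertible over $U[D_v^{-1}]$. By faithful flatness it is invertible over $B_v$.

Let $q$ be the last row of its inverse. The displayed identity gives $qX^j=qX'^j$ for $j<n$, and $qX^n=qX'^n+c$. Hence $0=qf(X)=qf(X')+c$. This expresses every $e_{sn}$ in terms of $B_v$ and $f$. (It is Ackermann's formula from control theory.) ∎

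By (c) and comparison of ranks, $\hat U[D_v^{-1}]\cong B_v\otimes_S\hat Z$.

Let $o=(n,0,\dots,0)$, so that $\hat R_o=O$. The algebra $\hat U_o$ is free over $O$ and is Azumaya on the regular locus. Its non-Azumaya locus is cut out by the determinant of $\hat U_o\otimes_O\hat U_o^{\rm op}\to\operatorname{End}_O\hat U_o$. Having codimension at least $3$, this locus is empty. Since $O$ is complete with residue field $k$,
$$\hat U_o=\operatorname{End}_O(P)$$
for a free $O$-module $P$ of rank $p^N$. The module $P$ is projective over $\hat U$, and $P\otimes_Ok=Z(0)$.

For any $\hat U$-module $M$, put
$$\mathbb V_v(M)=\operatorname{Hom}_{O,\mathfrak m_v}(P,M)[D_v^{-1}].$$
Then $M[D_v^{-1}]=P\otimes_O\mathbb V_v(M)$, and $\mathbb V_v$ gives a Morita equivalence between $\hat U[D_v^{-1}]$ and $\hat Z[D_v^{-1}]$. Lemma 3.1(b) gives natural isomorphisms
$$\mathbb V_v(M)[y]/(\varphi_i(y))\xrightarrow{\ \sim\ }\mathbb V_v(E_iM),\qquad h\mapsto\mathrm{pr}_i(v\otimes h),\tag{3.1}$$
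where $\mathrm{pr}_i$ is the projection onto $E_iM$.

### The KLR operators

On $V\otimes V\otimes M$, put $X_1=1\otimes X_M$ and $X_2=X_{V\otimes M}$. Put $y_r=X_r^p-X_r$ and $t=y_2-y_1$. Define $\tau$ on $E_jE_iM$ by
$$\tau=\begin{cases}\dfrac{\theta(t)}{t(1-\theta(t))}\,(T-1)&i=j,\\[3mm]\dfrac{t^{\delta_{i,j+1}}}{i-j-1+\theta(t)}\,\big((X_2-X_1)T-1\big)&i\ne j.\end{cases}\tag{3.2}$$
Both prefactors are invertible power series in $t$. This is a normalization of the Brundan–Kleshchev–Rouquier generators [BK, Ro].

Let $\sigma$ exchange the two variables. From $X_2=T+TX_1T$ we get
$$Tg=(\sigma g)T+\frac{g-\sigma g}{X_2-X_1}$$
for polynomials $g(X_1,X_2)$. By continuity this also holds for families of power series at the points of $I^2$. Moreover, $T$ fixes $v\otimes v\otimes h$. So on $g\cdot(v\otimes v\otimes h)$:

* $T-1$ replaces $g$ by $(1-X_2+X_1)(g-\sigma g)/(X_2-X_1)$;
* $(X_2-X_1)T-1$ replaces $g$ by $(X_2-X_1-1)\,\sigma g$.

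By (3.1), $\mathbb V_v(E_jE_iM)$ is a quotient of $\mathbb V_v(M)[y_1,y_2]$. Since $X_2-X_1=i-j+\theta(t)$ on $E_iE_jM$, we conclude that $\tau$ maps this quotient to $\mathbb V_v(E_iE_jM)$ by
$$\tau(gh)=\frac{g-\sigma g}{t}\,h\quad(i=j),\qquad\tau(gh)=t^{\delta_{i,j+1}}(\sigma g)\,h\quad(i\ne j).\tag{3.3}$$

These are the formulas of the polynomial representation of the KLR algebra of the cyclic quiver on $I$ [Ro, §3.2], including the case $p=2$. The functor $\mathbb V_v$ is faithful on $O$-free modules, such as $V^{\otimes d}\otimes\hat U$. Therefore $\tau$ maps $E_jE_i$ to $E_iE_j$, and $y,\tau$ satisfy the KLR relations for $M=\hat U$. By naturality and exactness, the same holds for all $M$.

## 4. The action and its crystal

We use two standard results.

**Control by $K_0$** ([Ro, §5.3], [BD, Theorem 4.27]). Suppose biadjoint functors $E_i,F_i$ act on weight-decomposed module categories of finite-dimensional algebras. Suppose they carry a KLR action with $y$ nilpotent, are nilpotent on each object, and satisfy $[e_i,f_j]=\delta_{ij}h_i$ on Grothendieck groups. Then they form a categorical action. (To have linearly independent simple roots, take one copy of $\mathcal C_{\chi,a}$ for each lift of $a$ to an affine weight.)

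**Crystal operators** ([CR, Proposition 5.20]). In such an action, a nonzero $E_iL$ or $F_iL$ with $L$ simple has isomorphic simple head and socle, denoted $\tilde e_iL$ or $\tilde f_iL$. These operators form a crystal. The numbers $\ell_i^\pm(L)$ are the largest powers of $E_i$ and $F_i$ not killing $L$, and $\ell_i^--\ell_i^+=\langle h_i,a\rangle$.

### Regular $\chi$

Here some $D_v$ is a unit of $O$. By §3, each block has a unique simple module $L(a)$, of dimension $p^N$. So all baby Verma modules are simple, and
$$e_i[L(a)]=a_i[L(a+\alpha_i)],\qquad f_i[L(a)]=a_{i+1}[L(a-\alpha_i)].$$
These are the operators $z_{i+1}\partial_i$ and $z_i\partial_{i+1}$ on monomials $z^a$. They satisfy the required relation. We obtain a categorical action with crystal $B^n$.

### General $\chi$

We use induction on the number of Jordan blocks. After conjugation, $V=V_1\oplus V_2$ and $\chi=\chi_1\oplus\chi_2$ vanishes on the off-diagonal blocks. Put $n_1=\dim V_1$. Give $V_1$ degree $1$ and $V_2$ degree $0$. This defines an auxiliary grading of $U_\chi(\mathfrak g)$, used only in this section. The nilradical $\mathfrak u$ of the stabilizer of $V_1$ has degree $1$.

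For $M_r\in\mathcal C_{\chi_r}$, let $\Delta(M_1,M_2)\in\mathcal C_\chi$ be parabolically induced from $M_1\boxtimes(M_2\otimes k_{n_1\mathrm{tr}})$, with $\mathfrak u$ acting by zero. We suppress the twist from now on. Because of it, $f$ acts on $\Delta(M_1,M_2)$ by $f_{M_1}f_{M_2}$, so block labels add.

Simple modules of a finite-dimensional graded algebra are gradable. The usual highest weight argument therefore applies. For simple $L_1,L_2$, the module $\Delta(L_1,L_2)$ has a simple head $L(L_1,L_2)$. The $\mathfrak u$-invariants of this head form its top degree component $L_1\boxtimes L_2$. Each simple module arises exactly once in this way.

The tensor identity, followed by projection to a block, gives exact sequences
$$0\to\Delta(E_iM_1,M_2)\to E_i\Delta(M_1,M_2)\to\Delta(M_1,E_iM_2)\to0,\tag{4.1}$$
$$0\to\Delta(M_1,F_iM_2)\to F_i\Delta(M_1,M_2)\to\Delta(F_iM_1,M_2)\to0.$$

The graded Grothendieck group is free over $\mathbb Z[z^{\pm1}]$ on the classes $[L(L_1,L_2)]$, with top component in degree $0$. The matrix expressing the $[\Delta(L_1,L_2)]$ in this basis is the identity modulo $z^{-1}\mathbb Z[z^{-1}]$. So these classes form a basis over $\mathbb Q(z)$. In that basis the functors act by
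$$z\,e_i\otimes1+1\otimes e_i,\qquad z^{-1}f_i\otimes1+1\otimes f_i.$$
By induction, $[e_i,f_j]=\delta_{ij}h_i$ holds over $\mathbb Q(z)$. It therefore holds over $\mathbb Z[z^{\pm1}]$, and at $z=1$. This proves the first assertion of Theorem 1.

**Proposition 4.1.** The bijection $L_1\otimes L_2\mapsto L(L_1,L_2)$ is an isomorphism of crystals.

*Proof.* Fix $i$ and drop it from the notation. Put $L=L(L_1,L_2)$, and let $a$ be its block.

If $\tilde eL\ne0$, it is a quotient of one of the outer terms of (4.1), with $M_r=L_r$. Frobenius reciprocity then shows that it is $L(\tilde eL_1,L_2)$ or $L(L_1,\tilde eL_2)$. Consequently, the product of a string for $\chi_1$ and a string for $\chi_2$ is a union of strings for $\chi$.

Next we claim that
$$\ell^+(L)\ge\ell^+(L_1),\qquad\ell^-(L)\ge\ell^-(L_2).\tag{4.2}$$
The top degree component of $V^{\otimes d}\otimes L$ is $(V_1^{\otimes d}\otimes L_1)\boxtimes L_2$. If $E^dL_1\ne0$, we therefore get a nonzero map $\Delta(E^dL_1,L_2)\to V^{\otimes d}\otimes L$. Its image lies in block $a+d\alpha_i$. That component of $V^{\otimes d}\otimes L$ is $E^dL$, since a sum of $d$ simple roots equals $d\alpha_i$ only if each is $\alpha_i$. This gives the first inequality. The second follows in the same way from the top component $L_1\boxtimes(V_2^{*\otimes d}\otimes L_2)$ of $V^{*\otimes d}\otimes L$.

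Now fix strings with $l_1+1$ and $l_2+1$ elements. Identify their product with the rectangle $[0,l_1]\times[0,l_2]$, using coordinates $r_1=\ell^-(L_1)$ and $r_2=\ell^-(L_2)$. By its weights, the rectangle contains exactly one string with $l_1+l_2-2c+1$ elements for each $0\le c\le\min(l_1,l_2)$. If $(r_1,r_2)$ lies on string $c$, then
$$\ell^-(L)=r_1+r_2-c,\qquad\ell^+(L)=l_1+l_2-r_1-r_2-c.$$
So (4.2) says that $c\le\min(r_1,l_2-r_2)$.

The function $\min(r_1,l_2-r_2)$ also takes each value $c$ exactly $l_1+l_2-2c+1$ times. Summing over the rectangle forces equality at every point. The strings are thus the level sets of this function. Along them, $\tilde e$ raises $r_2$ when $l_2-r_2>r_1$, and raises $r_1$ otherwise. This is rule (1.1). ∎

Theorem 3 follows by induction. Its labelling by highest weights follows from transitivity of parabolic induction.

## 5. The graded lift

### A graded model

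Let $\mathcal R_a\subset\operatorname{Spec}R_a$ be the preimage of $\mathcal M^{\rm reg}$. For a quasi-coherent sheaf $\mathcal F$ on $\mathcal R_a$, define
$$\mathsf E_i\mathcal F=\mathcal F[y]/(\varphi_i(y))\quad(i\ne p-1),\qquad\mathsf E_{p-1}\mathcal F=(V^{(1)}\otimes\mathcal F)/(\varphi_{p-1}(\Xi)).$$
In the second case, $y$ acts by $\Xi$. Formula (2.3) makes these sheaves on $\mathcal R_{a+\alpha_i}$. Over $\Omega_v$, the cyclic vector $v^{(1)}$ identifies the second formula with the first. The ring $R_a[y]/(\varphi_i)=R_{a+\alpha_i}[y]/(\varphi_{i+1})$ is free over both $R_a$ and $R_{a+\alpha_i}$. Hence $\mathsf E_i$ preserves vector bundles.

Over $\Omega_v$, define $\tau:\mathsf E_j\mathsf E_i\to\mathsf E_i\mathsf E_j$ by (3.3). We check that this gives a global transformation.

* For $i\ne j$, the source is $\mathcal F[y_1,y_2]/(\varphi_i(y_1),\,t^{\delta_{j,i+1}}\varphi_j(y_2))$. The operator $t^{\delta_{i,j+1}}\sigma$ carries this ideal into the ideal for the target.
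* For $i=j$, put $\partial=(1-\sigma)/t$. The ideal is generated by the symmetric polynomials $\partial\varphi_i(y_1)$ and $\partial(y_1\varphi_i(y_1))$, so $\partial$ preserves it.
* The operator $\sigma$ exchanges the two final factorizations obtained from (2.3). So $\tau$ is linear over $R_{a+\alpha_i+\alpha_j}$.
* On $\Omega_v\cap\Omega_{v'}$, write $v'^{(1)}=g(\Xi)v^{(1)}$. The identifications for $v$ and $v'$ differ by a factor $g(y_r)$ for each strand labelled $p-1$. Formula (3.3) intertwines these factors, so the local maps glue.

The construction is equivariant for $GL(V^{(1)})\times\mathbb G_m$, where the second factor gives $\Xi$ and $y$ degree $2$. From now on, raise all degrees in $\mathsf E_i\mathcal F$ by $1-a_i$.

For $i=j$, the map $\tau$ has degree $-2$. For $i\ne j$, the total shift on $\mathsf E_j\mathsf E_i$ is $2-a_i-a_j-\delta_{j,i+1}$. By (3.3),
$$\deg\tau=\delta_{i,j+1}+\delta_{j,i+1}=-\langle h_i,\alpha_j\rangle.$$
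These degrees are unchanged when we restrict to the one-parameter subgroup fixing $\chi$ chosen in §1.

### The functor $\mathbb V$

Let $\Gamma^d=(V^{\otimes d})^{S_d}$ and $d(a)=\sum_{i=0}^{p-1}i\,a_i$. For a $\hat U_a$-module $M$, define the $\hat R_a$-module
$$\mathbb V(M)=\operatorname{Hom}_{\hat U}(\Gamma^{d(a)}\otimes P,\,M).$$
This functor is exact, because $\Gamma^d\otimes P$ is projective. For a finite-dimensional $GL_n$-module $W$, the baby Verma filtration gives
$$\operatorname{rank}_O(W\otimes P)_a=p^N\sum_{\nu\text{ of type }a}\dim W_\nu.\tag{5.1}$$

**Lemma 5.1.** The map $\mathrm{ev}_v:h\mapsto h(v^{\otimes d(a)}\otimes-)$ is an isomorphism $\mathbb V(M)[D_v^{-1}]\to\mathbb V_v(M)$.

*Proof.* Put $d=d(a)$, $R=\hat R_a[D_v^{-1}]$ and $H=\mathbb V_v((\Gamma^d\otimes P)_a)$. Let $e\in H$ be the component of $v^{\otimes d}\otimes\mathrm{id}_P$. By Morita equivalence, it suffices to show that $H$ is free over $R$ on $e$.

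By iterating (3.1), the module $\mathbb V_v((V^{\otimes d}\otimes P)_a)$ is a finite free commutative $R$-algebra with unit $e$. It is nonzero by (5.1). So $Re$ is a free direct summand of it, and hence of its submodule $H$.

The weights of $\Gamma^d$ are the $\nu\in\mathbb N^n$ with sum $d$, each with multiplicity one. Those of type $a$ have all entries at most $p-1$, so there are $n!/\prod a_i!$ of them. By (5.1), $H$ and $R$ have the same rank over $O[D_v^{-1}]$. Since $H$ is torsion-free, $H=Re$. ∎

We regard $\mathbb V(M)$ as a sheaf on $\mathcal R_a\times_{\mathcal M}\operatorname{Spec}O$. The functors $\mathsf E_i$ are defined there by the same formulas.

**Proposition 5.2.** The functor $\mathbb V$ is fully faithful on finitely generated projective modules. There are natural isomorphisms of sheaves $\mathsf E_i\mathbb V\cong\mathbb VE_i$, for all $i\in I$, which intertwine $y$ and $\tau$.

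*Proof.* For projective $Q,Q'$, the module $\operatorname{Hom}_{\hat U}(Q,Q')$ is free over $O$. It therefore equals its sections over the regular locus. There $\mathbb V$ is locally an equivalence, by Lemma 5.1. This proves full faithfulness.

We now construct global maps which restrict to (3.1) on every $\Omega_v$. They will then be isomorphisms, and will intertwine $y$ and $\tau$ by (3.3).

Put $d=d(a)$ and $b=a+\alpha_i$. For $h\in\mathbb V(M)$, let $h^+$ be the composite
$$\Gamma^{d+1}\otimes P\subset V\otimes\Gamma^d\otimes P\xrightarrow{1\otimes h}V\otimes M\xrightarrow{\mathrm{pr}_i}E_iM.$$
Its evaluation on $v^{\otimes(d+1)}$ is $\mathrm{pr}_i(v\otimes\mathrm{ev}_vh)$.

If $i\ne p-1$, then $d(b)=d+1$. The required map is $y^jh\mapsto y^jh^+$.

If $i=p-1$, then $d+1=d(b)+p$. Consider the $GL_n$-map
$$\Gamma^{d(b)+p}\to V^{(1)}\otimes\Gamma^{d(b)},\qquad v^{\otimes(d(b)+p)}\mapsto v^{(1)}\otimes v^{\otimes d(b)},$$
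which is dual to multiplication of polynomials by $p$-th powers of linear forms. A weight of type $b$ on either side has the form $\nu+p\varepsilon_j$, for unique $j$ and $\nu\in[0,p-1]^n$. The map is bijective on these weight spaces. Applying (5.1) to its kernel and cokernel gives
$$(\Gamma^{d+1}\otimes P)_b\cong V^{(1)}\otimes(\Gamma^{d(b)}\otimes P)_b.$$
As $\mathfrak g$ acts trivially on $V^{(1)}$, the assignment $h\mapsto h^+$ becomes an $O$-linear map
$$\kappa:V^{(1)}\otimes\mathbb V(M)\to\mathbb V(E_{p-1}M),\qquad\mathrm{ev}_v\,\kappa(v^{(1)}\otimes h)=\mathrm{pr}_{p-1}(v\otimes\mathrm{ev}_vh).$$
It remains to prove
$$\kappa\circ\Xi=y\circ\kappa.\tag{5.2}$$
Indeed, given (5.2), the map $\kappa$ factors through $\mathsf E_{p-1}\mathbb V(M)$ on each $\Omega_v$, and equals (3.1) there.

It suffices to prove (5.2) for $M=\hat U_a$. All modules involved are then $O$-free, so we may extend scalars to an algebraic closure $K$ of $\operatorname{Frac}O$. Choose a basis of $V\otimes K$ in which $\Xi=\operatorname{diag}(\eta_1,\dots,\eta_n)$. The $\eta_j$ are distinct.

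The algebra $K\otimes_SU$ is semisimple by §3, and is $\mathbb Z^n$-graded by the diagonal torus. Its graded simple modules are the baby Verma modules $Z_K(\nu)$, for $\nu\in\mathbb Z^n$, with $x_j=\theta(\eta_j)+\nu_j$ and highest weight vector in degree $\nu$. Here $\theta(\eta_j)$ is evaluated in the complete local ring $O[\eta_j]$. We have
$$K\otimes_OP=Z_K(0),\qquad W\otimes Z_K(\nu)\cong\bigoplus_\mu W_\mu\otimes Z_K(\nu+\mu).$$

It is enough to take $M=Z_K(\nu)$, with $\nu\in[0,p-1]^n$ of type $a$. Then $\mathbb V(M)$ lies in degree $0$, and
$$E_{p-1}M=\bigoplus_{j:\ \nu_j=p-1}Z_K(\nu+\varepsilon_j).$$
On the $j$-th summand, $y$ acts by $\eta_j$. The image of that summand under $\mathbb V$ is
$$\operatorname{Hom}\big(Z_K(\nu+\varepsilon_j-p\varepsilon_j),\,Z_K(\nu+\varepsilon_j)\big),$$
which lies in degree $p\varepsilon_j$. The map $\kappa$ preserves degrees, and $v_j^{(1)}$ has degree $p\varepsilon_j$. So $\kappa(v_j^{(1)}\otimes h)$ lies in the $j$-th summand, or is zero if there is no such summand. This proves (5.2). ∎

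### Proof of Theorem 1

Put $W_0=\bigoplus_{d\le n^2(p-1)}V^{\otimes d}$. We first show that $Q_0=W_0\otimes P$ is a projective generator for $\hat U$.

The dual of the restricted enveloping algebra $U_0(\mathfrak g)$ is $k[c_{rs}]/(c_{rs}^p-\delta_{rs})$. It is spanned by matrix coefficients of $W_0$, so $W_0$ is a faithful $U_0(\mathfrak g)$-module. A faithful module over a finite-dimensional self-injective algebra is a generator. Hence, for every simple $\hat U$-module $L$,
$$\operatorname{Hom}_{\hat U}(Q_0,L)=\operatorname{Hom}_{\mathfrak g}\big(W_0,\operatorname{Hom}_k(Z(0),L)\big)\ne0.$$

Put $\mathsf E=\bigoplus_i\mathsf E_i$, and define
$$\mathcal T=\bigoplus_{d\le n^2(p-1)}\mathsf E^d\mathcal O_{\mathcal R_o}=\bigoplus_a\mathcal T_a,\qquad A=\operatorname{End}(\mathcal T)^{\rm op}=\prod_aA_a,\qquad\mathbf E_i=\operatorname{Hom}(\mathcal T,\mathsf E_i\mathcal T).$$
Then $A$ is a graded $S$-algebra, and the $\mathbf E_i$ are graded bimodules.

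Since $\mathbb V(P)=O$, Proposition 5.2 identifies $\mathbb V(Q_0)$ with the pullback of $\mathcal T$. Flat base change gives
$$O\otimes_SA=\operatorname{End}_{\hat U}(Q_0)^{\rm op},\qquad O\otimes_S\mathbf E_i=\operatorname{Hom}_{\hat U}(Q_0,E_iQ_0).\tag{5.3}$$
So $\operatorname{Hom}(Q_0,-)$ is a Morita equivalence carrying $E_i$ to $\mathbf E_i\otimes_A-$.

For the same reason, the graded composition map
$$\mathbf E_j\otimes_A\mathbf E_i\to\operatorname{Hom}(\mathcal T,\mathsf E_j\mathsf E_i\mathcal T)$$
becomes an isomorphism over $O$. By Proposition 5.2, the transformations $y,\tau$ correspond to the homogeneous transformations of the model.

The maximal ideal of $\chi$ in $S$ is homogeneous. Put $A_\chi=A\otimes_Sk_\chi$, and reduce the bimodules in the same way. We get $\mathcal C_\chi\simeq A_\chi\text{-mod}$, with graded $E_i$ and with $y,\tau$ of the stated degrees.

Grade $F_i$ as the right adjoint of $E_i$, with the shift prescribed by the Kac–Moody 2-category. The maps that must be invertible are then homogeneous. By §4 they are invertible after forgetting the grading, so they are invertible. ∎

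## 6. The geometric realization

Each $Y_c$ is smooth and connected, has dimension $n^2$, and is projective over $\mathcal M$. Its canonical bundle is trivial up to a grading shift.

The map $Y_c\to\mathcal M$ is *small*: for $\delta\ge1$, the locus with fibres of dimension at least $\delta$ has codimension greater than $2\delta$. For complete flags this is due to Lusztig [L]. The general case follows because the variety for complete flags surjects onto $Y_c$.

Invariant flags of a matrix with a cyclic vector correspond to monic factorizations of its characteristic polynomial. Hence $\mathcal R_a$ is the preimage of $\mathcal M^{\rm reg}$ in $Y_a$. By smallness, the complement of the preimage of $\mathcal M^{\rm reg}$ has codimension at least $2$ in every $Y_c$.

Let $\widetilde{\mathcal T}_a$ be the reflexive extension of $\mathcal T_a$ to $Y_a$. It is $GL(V^{(1)})\times\mathbb G_m$-equivariant, and $\operatorname{End}(\widetilde{\mathcal T}_a)^{\rm op}=A_a$. None of these objects depends on $\chi$.

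**Lemma 6.1.** The sheaf $\widetilde{\mathcal T}_a$ is locally free.

*Proof.* Its non-free locus is closed and stable under dilation. By properness, it suffices to check freeness at a closed point $z$ over $0\in\mathcal M$. We use §5 with $\chi=0$.

Choose a basis in which $z$ is the standard flag. A neighbourhood of $z$ is the product of the opposite unipotent radical and the space of block upper triangular matrices. Pull back by the Frobenius map on the first factor, and complete. This gives a regular local $\hat R_a$-algebra $O'$, faithfully flat over $\mathcal O_{Y_a,z}$. By construction, $V\otimes O'$ has a basis in which $\Xi$ is block upper triangular. The diagonal blocks $\Xi_i$ have characteristic polynomials $\varphi_i$ and vanish at the closed point.

For each $i$, take the module $P$ for $\mathfrak{gl}_{a_i}$ and extend scalars to $O'$ along $\Xi_i$. Twist it by $(i+a_0+\cdots+a_{i-1})\mathrm{tr}$. The $p$-character vanishes on the upper nilradical, so we can parabolically induce the outer tensor product of these modules to $O'\otimes_SU$. Call the result $M$. It is free of rank $p^N$ over $O'$. By the choice of twists, $\hat Z$ acts on it through the given map $\hat R_a\to O'$.

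For finitely generated projective $Q$, the module $\operatorname{Hom}_{\hat U}(Q,M)$ is a summand of a power of $M$, and so is $O'$-free. In particular $\mathbb V(M)$ is free. It has rank one by Lemma 5.1. The same lemma shows that
$$\operatorname{Hom}_{\hat U}(Q_{0,a},M)\to\operatorname{Hom}_{\hat R_a}(\mathbb VQ_{0,a},\mathbb VM)$$
is an isomorphism over the regular locus.

Thus the pullback of $\widetilde{\mathcal T}_a^\vee$ to $\operatorname{Spec}O'$ agrees with a free module outside codimension $2$. It is reflexive, hence free. Faithful flatness finishes the proof. ∎

**Lemma 6.2.** Let $\mathcal F$ be a vector bundle on $Y=Y_c$. If $H^0(Y,\mathcal F)$ is free over $S$, then $H^j(Y,\mathcal F)=0$ for all $j>0$.

*Proof.* Suppose otherwise. Localize at a generic point $\mathfrak q$ of the support of the higher cohomology, so that all higher cohomology has finite length. Put $h=\dim S_{\mathfrak q}$, and let $\delta$ be the dimension of the fibre $Y_{\mathfrak q}$. Choose $j>0$ with $H^j\ne0$. Then $1\le j\le\delta$, and $h>2\delta$ by smallness.

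The fibre has codimension at least $h-\delta>\delta$ in a regular scheme. So the local cohomology $H^j_{Y_{\mathfrak q}}(Y,\mathcal F)$ vanishes. Consider the spectral sequence
$$E_2^{r,s}=H^r_{\mathfrak q}(H^s(Y,\mathcal F))\Rightarrow H^{r+s}_{Y_{\mathfrak q}}(Y,\mathcal F).$$
Its terms with $r,s>0$ vanish. The nonzero term $E_2^{0,j}=H^j(Y,\mathcal F)$ can therefore map only to $E_2^{j+1,0}$. That term vanishes, because $H^0$ is free and $j+1\le2\delta<h$. So $E_2^{0,j}$ survives, a contradiction. ∎

### Proof of Theorem 2

**Ext vanishing.** Let $i\ne p-1$ and $b=a+\alpha_i$. Over the regular locus, $\pi'_*\pi^*$ is $\mathsf E_i$ up to the grading shift, which we suppress. Extending sections across codimension $2$ gives
$$A_a=H^0(Y_a,\mathcal End\,\widetilde{\mathcal T}_a)^{\rm op},\qquad\operatorname{Hom}(\mathcal T_b,\mathsf E_i\mathcal T_a)=H^0\big(Y_c,\pi'^*\widetilde{\mathcal T}_b^\vee\otimes\pi^*\widetilde{\mathcal T}_a\big).$$
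These are finitely generated $S$-modules, graded by dilation. By (5.3), their completions at $0$ are free. Hence they are free over $S$. Lemmas 6.1 and 6.2 now give
$$R\operatorname{End}(\widetilde{\mathcal T}_a)^{\rm op}=A_a,\qquad R\operatorname{Hom}(\widetilde{\mathcal T}_b,R\pi'_*\pi^*\widetilde{\mathcal T}_a)=\operatorname{Hom}(\mathcal T_b,\mathsf E_i\mathcal T_a).\tag{6.1}$$

**Finite global dimension.** The algebra $U$ has finite global dimension. By flatness, every simple $\hat U$-module has finite projective dimension, so $\hat U$ has finite global dimension. By (5.3), the same holds for the completion of $A$ at $0$. Completion at $0$ is faithful on finitely generated dilation-graded $S$-modules. Applying this to Ext modules shows that $A$ has finite graded global dimension, and therefore finite global dimension.

**Generation.** We use the Calabi–Yau argument of Bridgeland, King and Reid, as in [BMR]. By the two previous steps, the functor
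$$\widetilde{\mathcal T}_a\otimes^L_{A_a}-:D^b(A_a\text{-mod})\to D^b\mathrm{Coh}(Y_a)$$
is fully faithful, with right adjoint $R\operatorname{Hom}(\widetilde{\mathcal T}_a,-)$. Its image and the kernel of its adjoint form a semiorthogonal decomposition. Since the canonical bundle is trivial, Grothendieck duality gives
$$R\operatorname{Hom}(\mathcal G,\mathcal F)\cong R\operatorname{Hom}_S(R\operatorname{Hom}(\mathcal F,\mathcal G),S).$$
So the decomposition is orthogonal. The derived category of a connected variety is indecomposable [Br, Example 3.2]. Hence the functor is an equivalence, and $\widetilde{\mathcal T}_a$ is a tilting generator.

**Base change.** The map from the derived fibre over $\chi$ to $Y_a$ is affine. So the pullback of $\widetilde{\mathcal T}_a$, with its grading shifts, compactly generates the equivariant derived category of that fibre. Its derived endomorphism algebra is opposite to $A_a\otimes^L_Sk_\chi$. This equals $A_{\chi,a}$, because $A_a$ is $S$-free.

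We obtain an equivalence with the derived category of graded $A_{\chi,a}$-modules. It matches bounded coherent objects with bounded finitely generated ones, since both conditions can be tested after direct image to $Y_a$.

Finally, $R\pi'_*L\pi^*$ preserves direct sums, so it corresponds to tensoring with a bimodule. By (6.1) and derived base change, that bimodule is the relevant component of $\mathbf E_i\otimes_Sk_\chi$. So the functor corresponds to $E_i$. Its right adjoint is $R\pi_*\pi'^!$, which is $R\pi_*L\pi'^*$ up to a grading shift, because the canonical bundles are trivial and the dimensions agree. This adjoint corresponds to $F_i$. ∎
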